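\documentclass[11pt,a4paper]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ged}{gEDdeg}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\title{Characteristic classes and secant varieties of surfaces}
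\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local Euler obstructions, the Mather classes and the polar degrees of the secant varieties $\Sec_kS$ of a smooth complex projective surface, for every $k$ and every sufficiently ample embedding. All of them are obtained from Hilbert schemes of points by the Gopakumar--Vafa change of variable.

The polar degrees form one universal multiplicative series in two variables. Its two extremes are G\"ottsche's series for nodal curves and Lehn's series for Segre numbers. When the canonical class is numerically trivial we give this series in closed form. It then also yields the generic Euclidean distance degree of every secant variety.

Finally, we show that the same change of variable does not compute the multiplicities of Severi varieties, contrary to a published theorem. These multiplicities are not even topological invariants of the singularities.

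\medskip\noindent\textbf{Keywords:} Mather classes. Secant varieties. Severi varieties. Hilbert schemes.
\end{abstract}

\chapter*{Introduction}

MacPherson's theory of Chern classes for a singular variety $X$ has two ingredients: the Mather class $\cma(X)$ and the local Euler obstruction $\Eu_X$ \cite{Mac74}. For $X\subset\PP^N$, the Mather class in $A_*\PP^N$ is equivalent to the sequence of polar degrees \cite{Pie88}. This sequence begins with the degree of the dual variety and ends with the degree of $X$. Its sum is the generic Euclidean distance degree, which counts the critical points in the problem of best approximation by a point of $X$ \cite{DH+16}. These invariants depend on all limits of tangent spaces, and they are known for few families of very singular varieties.

Secant varieties are a natural family on which to test the theory. Nogueira \cite{Nog23} computed the Mather class, the polar degrees and the generic Euclidean distance degree of the secant hypersurface of a rational normal curve of even degree. His argument depends on the dual of that hypersurface being smooth.

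Here we treat the secant varieties $\Sec_kS$ of an arbitrary smooth projective surface. Their singularities have been studied recently in \cite{CLPS25}. The dual of $\Sec_kS$ is the Severi variety $V_k$ of curves with $k$ nodes, which is itself very singular. There are $2k+1$ nonzero polar degrees, and each of the two extreme ones was the subject of a well-known conjecture. The degree of $V_k$ is governed by G\"ottsche's conjecture \cite{Got98}, proved in \cite{Tze12,KST11}. The degree of $\Sec_kS$ is governed by Lehn's conjecture \cite{Leh99}, proved in \cite{MOP19,Voi19}. We determine the whole sequence, together with the Euler obstructions.

\bigskip

Our starting point is the proof of G\"ottsche's conjecture by Kool, Shende and Thomas \cite{KST11}. They extract the number of nodal curves from Euler characteristics of Hilbert schemes by means of the Gopakumar--Vafa variable
\[
u=\frac{q}{(1-q)^2}.
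\]
We show that the same substitution governs the singularities of secant varieties.

In the statements below, $S\subset\PP^N$ is embedded by a $(3k-1)$-very ample line bundle $L$ without higher cohomology. We write $K$ for the canonical class, $g$ for the sectional genus, $S^{[n]}$ for the Hilbert scheme of $n$ points and $\spn Z$ for the linear span of a subscheme.

\bigskip

The text has four chapters. Chapter~\ref{ch1} collects what we need about characteristic classes. Chapter~\ref{ch2} proves the main result.

\begin{announce}{Theorem \ref{thm-main}}
For every $\varphi\in\PP^N$,
\[
\sum_{j=1}^k\Eu_{\Sec_jS}(\varphi)\,u^j\equiv(1-q)^{2-2g}\sum_{n=1}^k\chi\big(\{Z\in S^{[n]}:\varphi\in\spn Z\}\big)\,q^n\pmod{q^{k+1}}.
\]
\end{announce}

For instance, at a general point of $\Sec_mS$ the right side is (Corollary~\ref{cor-eu})
\[
(1-q)^{2-2g}\prod_{n\ge1}(1-q^n)^{-\chi(S)}\Big(1-\prod_{n\ge1}(1-q^n)\Big)^m .
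\]
Applying MacPherson's transformation, we obtain the Mather class in terms of the standard resolutions $\pi_n\colon B_n\to\Sec_nS$, where $B_n$ is a $\PP^{n-1}$-bundle over $S^{[n]}$.

\begin{announce}{Theorem \ref{thm-mather}}
Let $b_{k,n}$ be the coefficient of $q^{k-n}$ in $(1+q)(1-q)^{2k+1-2g}$. Then
\[
\cma(\Sec_kS)=\sum_{n=1}^kb_{k,n}\,\pi_{n*}\big(c(TB_n)\cap[B_n]\big).
\]
\end{announce}

The proof goes through the dual statement for Severi varieties (Proposition~\ref{prop-severi}). Its method is the microlocal one of Migliorini and Shende \cite{MS18}, combined with a conductor argument that goes back to \cite{FGvS99}. For versal families of reduced curves, Euler obstructions of Severi strata already appear in this role in \cite{SXY26}. To pass to secant varieties we need the statement at every member of $|L|$, including the non-reduced ones.

\bigskip

In Chapter~\ref{ch3} we study the polynomial $P_k(t)$ of degree $2k$ whose coefficients are the polar degrees of $\Sec_kS$. Theorem~\ref{thm-polar} expresses it by explicit integrals over Hilbert schemes. This has the following consequence.

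\begin{announce}{Theorem \ref{thm-universal}}
There are universal series $A_1,\dots,A_4\in\Q[t][[z]]$ such that $P_k(t)$ is the coefficient of $z^k$ in
\[
G(z,t)=A_1^{L^2}A_2^{LK}A_3^{K^2}A_4^{c_2(S)} .
\]
At $t=0$ this is G\"ottsche's series. The limit of $G(z/t^2,t)$ as $t\to\infty$ is Lehn's series.
\end{announce}

For K3, abelian, Enriques and bielliptic surfaces, the integrals were evaluated for another purpose by G\"ottsche and Shende \cite{GS15}. Put
\begin{equation*}
\Phi=\sum_{n\ge1}\frac{np^n(1+p^n)}{(1-p^n)\big((1-p^n)^2-xp^n\big)},\qquad
\Delta=p\prod_{n\ge1}(1-p^n)^{20}\big((1-p^n)^2-xp^n\big)^2,
\tag{$*$}
\end{equation*}
and $\Phi'=p\,\partial\Phi/\partial p$.

\begin{announce}{Theorem \ref{thm-k3}}
If $K$ is numerically trivial, then
\[
G(z,t)=\Big(\frac zp\Big)^{\chi(L)}\Big(\frac{p^2}{\Delta\,\Phi'}\Big)^{\chi(\cO_S)/2},
\qquad\text{where}\quad z=\frac{\Phi}{1+x\Phi},\quad t=-xz .
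\]
\end{announce}

This determines $A_1$ and $A_4$. We do not give closed forms for $A_2$ and $A_3$; their coefficients are computed by Theorem~\ref{thm-polar}.

\bigskip

Chapter~\ref{ch4} concerns Shende's theorem \cite[Theorem~A]{She12}, according to which the Gopakumar--Vafa numbers of a curve are the \emph{multiplicities} of the Severi strata. Su, Xie and Yu \cite{SXY26} report a gap in its proof, pointed out by Shende. We show that the statement itself fails.

\begin{announce}{Theorem \ref{thm-mult}}
Let $C\in V_2$ have exactly one singular point, of multiplicity $m$ and Milnor number $\mu$. Then $\mult_CV_2\ge\Eu_{V_2}(C)=\binom{\mu-1}2$, with equality if and only if $m\le3$.
\end{announce}

For a general ordinary quadruple point the two numbers are $30$ and $28$. We also give two singularities of the same topological type at which $V_2$ has different multiplicities.

\chapter*{Notation and conventions}

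All varieties are complex. We write $\chi$ for the topological Euler characteristic of a space and for the holomorphic Euler characteristic of a sheaf. Projective spaces and bundles parametrize lines. The coefficient of $q^n$ in $F$ is $[q^n]F$, and $u=q/(1-q)^2$ throughout.

\bigskip

The surface $S$ is smooth, connected and projective, with canonical class $K$. For a line bundle $L$ we put $W=H^0(S,L)$ and $2g-2=L^2+LK$. The spaces $\PP^N=\PP(W^*)$ and $|L|=\PP(W)$ are dual to each other, with hyperplane classes $h$ and $H$ respectively.

\bigskip

We call $L$ \emph{$c$-very ample} if $W\to H^0(L|_Z)$ is onto for every subscheme $Z$ of length at most $c+1$. From Chapter~\ref{ch2} on, we fix $k\ge1$ and assume
\begin{equation*}
L\text{ is $(3k-1)$-very ample and }H^1(S,L)=H^2(S,L)=0.\tag{$\mathrm H_k$}
\end{equation*}
For example, $\cO_{\PP^2}(\ell)$ satisfies $(\mathrm H_k)$ for $\ell\ge3k-1$.

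\bigskip

The Hilbert scheme $S^{[n]}$ is smooth and irreducible of dimension $2n$. The tautological bundle $L^{[n]}$ has fibre $H^0(L|_Z)$ at $Z$. For a reduced curve $C$, the sum of the delta invariants of its singular points is $\delta(C)$. A curve is \emph{$j$-nodal} if it has $j$ nodes and no other singularity.

\chapter{Characteristic classes}\label{ch1}

This chapter recalls known facts, in the form in which we use them.

\section{Preliminaries}

The functions $\Eu_T$, for $T$ a closed irreducible subvariety of $Y$, form a basis of the group of constructible functions on $Y$. If $T$ is a union of $s$ smooth branches near $y$, then $\Eu_T(y)=s$. A morphism $\rho$ pushes constructible functions forward by integration over its fibres with respect to $\chi$.

MacPherson's transformation $c_*$ commutes with proper pushforward and satisfies $c_*(\Eu_T)=\cma(T)$ \cite{Mac74,Ken90}. For smooth $T$ this class is $c(TT)\cap[T]$.

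The next result follows from the estimate for the singular support of a direct image \cite[Proposition~5.4.4]{KS90} and the local index formula; see \cite[\S1.1]{MS18}.

\begin{theorem}\label{thm-push}
Let $\rho\colon X\to Y$ be a proper morphism of smooth varieties, and write $\rho_*1_X=\sum a_T\Eu_T$. Suppose that $a_T\ne0$, that $y\in T$ is general, and that $\xi\in T_y^*Y$ vanishes on $T_yT$. Then $\xi\circ d\rho_x=0$ for some $x\in\rho^{-1}(y)$.
\end{theorem}

\section{Polar degrees and the Radon transform}

Let $X\subsetneq\PP^N$ be irreducible, with dual variety $X^*$. The two have the same conormal variety $\Con(X)\subset\PP^N\times(\PP^N)^*$, which has dimension $N-1$. The \textbf{polar degrees} of $X$ are
\[
d_a(X)=\int_{\Con(X)}h^aH^{N-1-a}.
\]
They vanish unless $\codim X^*-1\le a\le\dim X$. The values at the two ends of this range are $\deg X^*$ and $\deg X$. Their sum is the \textbf{generic Euclidean distance degree} $\ged(X)$; see \cite[Theorem~5.4]{DH+16}.

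\begin{lemma}\label{lem-piene}
With $w=H/(1+H)$, we have
\[
\cma(X^*)=(1+H)^{N+1}\sum_a(-1)^{a+1-\codim X^*}d_a(X)\,w^{a+1}\quad\in A_*(\PP^N)^* .
\]
\end{lemma}

\begin{proof}
View $\Con(X)$ inside the projectivized cotangent bundle of $(\PP^N)^*$, on which $c_1(\cO(1))=h+H$. The conormal formula for the Mather class \cite{Ken90,Alu18} reads
\[
\cma(X^*)=(-1)^{\codim X^*-1}(1+H)^{N+1}\,\mathrm{pr}_{2*}\frac{[\Con(X)]}{1+H+h}.
\]
Expand in powers of $h$ and use $\mathrm{pr}_{2*}(h^a\cap[\Con(X)])=d_a(X)H^{a+1}$.
\end{proof}

The \textbf{Radon transform} of a constructible function $\alpha$ on $\PP^N$ is the function $R\alpha$ on $(\PP^N)^*$ whose value at a hyperplane is the integral of $\alpha$ over it. Transforming twice gives $\alpha+(N-1)\int\alpha\,d\chi$. Hence, if $R\alpha$ is constant, so is $\alpha$.

\begin{theorem}[Ernstr\"om \cite{Ern94}]\label{thm-radon}
The function $R(\Eu_X)-(-1)^{\dim X+\dim X^*+N-1}\Eu_{X^*}$ is constant.
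\end{theorem}

\chapter{Secant varieties of surfaces}\label{ch2}

\section{Basic results}

The variety $\Sec_nS\subset\PP^N$ is the closure of the union of the spans of $n$ points of $S$. For $1\le n\le k$ put
\[
B_n=\PP\big((L^{[n]})^\vee\big)=\{(Z,\varphi)\in S^{[n]}\times\PP^N:\varphi\in\spn Z\}.
\]
This is a smooth irreducible projective variety of dimension $3n-1$. The projection $\pi_n\colon B_n\to\PP^N$ has image $\Sec_nS$.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item[(a)] For $\varphi\in\Sec_kS$ there is a subscheme $Z_\varphi\subset S$ such that, for every $Z$ of length at most $k$, we have $\varphi\in\spn Z$ if and only if $Z_\varphi\subset Z$.
\item[(b)] We have $N\ge3k$. For $n\le k$, the map $\pi_n$ is birational onto $\Sec_nS$, and $\Sec_nS$ is not a linear space.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ and $Z'$ have length at most $k$, then $W$ surjects onto $H^0(L|_{Z\cup Z'})$. The exact sequence
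\[
0\to\cO_{Z\cup Z'}\to\cO_Z\oplus\cO_{Z'}\to\cO_{Z\cap Z'}\to0
\]
then gives $\spn Z\cap\spn{Z'}=\spn{Z\cap Z'}$. So for (a) we take a scheme of least length whose span contains $\varphi$.

If $Z$ is reduced and $\varphi\in\spn Z$ is general, then $Z_\varphi=Z$. Thus $\pi_n$ is birational. The sections vanishing at $3k-2$ given points embed the complement of these points, so they form a space of dimension at least $3$. This gives $N\ge3k$. Finally, $\Sec_nS$ spans $\PP^N$ and has dimension $3n-1<N$.
\end{proof}

\section{Duality}

The \textbf{Severi variety} $V_j\subset|L|$ is the closure of the set of $j$-nodal curves. In particular $V_0=|L|$.

By \cite[Proposition~2.1]{KST11}, if $L$ is $c$-very ample, then every member of a general $\PP^c\subset|L|$ is either $c$-nodal, or reduced with $\delta<c$. A general $\PP^c$ meets every constructible set of codimension $c$. So we may restate their result as follows.

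\begin{proposition}\label{prop-kst}
Let $T\subset|L|$ be irreducible of codimension $c$, with $1\le c\le3k-1$. A general $C\in T$ is reduced and satisfies $\delta(C)\le c$. If equality holds, then $C$ is $c$-nodal.
\end{proposition}

\begin{proposition}\label{prop-dual}
For $1\le j\le k$, the variety $V_j$ is irreducible of codimension $j$, and $V_j=(\Sec_jS)^*$. If $C$ is $m$-nodal with $m\le k$, then $\Eu_{V_j}(C)=\binom mj$.
\end{proposition}

\begin{proof}
Let $I$ be the variety of tuples $(p_1,\dots,p_j,C)$ in which the $p_i$ are distinct singular points of $C\in|L|$. By $(\mathrm H_k)$ it is a $\PP^{N-3j}$-bundle over an open subset of $S^j$. So it is irreducible of dimension $N-j$. By Terracini's lemma, the closure $T$ of its image in $|L|$ is $(\Sec_jS)^*$.

The variety $T$ contains the fibres $\PP^{N-3j}$. They cannot all coincide, since a nonzero section does not vanish everywhere. Hence $j\le\codim T\le3j-1$, and Proposition~\ref{prop-kst} shows that a general $C\in T$ is reduced. Therefore $I\to T$ is generically finite and $\codim T=j$. As $\delta(C)\ge j$, the same proposition shows that $C$ is $j$-nodal. Every $j$-nodal curve lies in $T$, so $T=V_j$.

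Now let $C$ be $m$-nodal. Its nodes impose independent conditions on $W$. So the map from the germ $(|L|,C)$ to the product $\mathbb C^m$ of their deformation spaces is a submersion. Near $C$, the variety $V_j$ is the preimage of the union of the $\binom mj$ coordinate subspaces of codimension $j$.
\end{proof}

\section{A lemma on the conductor}

For $1\le n\le k$, consider the relative Hilbert scheme and its projection
\[
\mathcal C^{[n]}=\{(Z,C)\in S^{[n]}\times|L|:Z\subset C\},\qquad\rho_n\colon\mathcal C^{[n]}\to|L| .
\]
The fibre over $C$ is the Hilbert scheme $C^{[n]}$. The total space is a projective bundle over $S^{[n]}$, hence smooth. It is the zero scheme of a transverse section of $L^{[n]}\boxtimes\cO(1)$.

Let $f\in W$ be an equation of $C$. The tangent space of $\mathcal C^{[n]}$ at $(Z,C)$ consists of the pairs $(\eta,\dot f)\in\Hom(I_Z,\cO_Z)\oplus W/\mathbb Cf$ with $\dot f|_Z=\eta(f)$. The elements $\eta(f)$ form a submodule of $L|_Z$, so they define a subscheme $Y(Z,C)\subset Z$. The image of $d\rho_n$ consists of the sections that vanish on this subscheme.

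A nonzero covector at $C$ is a linear form on $W$ vanishing on $f$, and so it gives a point $\varphi\in\PP^N$. We conclude that
\begin{equation}\label{eq-crit}
\varphi\circ d\rho_n=0\text{ at }(Z,C)\iff\varphi\in\spn{Y(Z,C)} .
\end{equation}

If $C$ is reduced, the conductor of its normalization defines a subscheme $Y_C\subset C$. It has length $\delta(C)$, because $C$ is Gorenstein. The following lemma is the Hilbert scheme form of an argument in \cite{FGvS99}.

\begin{lemma}\label{lem-conductor}
If $C$ is reduced, then $Y(Z,C)\subset Y_C$.
\end{lemma}

\begin{proof}
We work in the complete local ring $R$ of $S$ at a point of $Z$, and we trivialize $L$. Let $I\subset J$ be the ideals of $Z$ and $Y(Z,C)$.

By the Hilbert--Burch theorem, $I$ is the cokernel of an $(r+1)\times r$ matrix $M$ and is generated by its maximal minors. Since $f\in I$, we can add a column to obtain a square matrix $A=(M\,|\,c)$ with $\det A=f$ and cokernel $\bar I=I/(f)$.

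For any matrix $M'$, the maximal minors of $M+\varepsilon M'$ define a flat first-order deformation of $Z$. The corresponding $\eta$ sends $f$ to the coefficient of $\varepsilon$ in $\det(M+\varepsilon M'\,|\,c)$. Taking $M'$ with a single entry $1$ and all other entries $0$, we find in $J$ the cofactors of the first $r$ columns of $A$. The cofactors of the last column lie in $I$. Thus $J$ contains all the entries of $\adj A$.

Put $\cO=R/(f)$. A homomorphism $\bar I\to\cO$ is given by a row vector $v$ over $R$ such that $vA=fv'$ for some $v'$. Multiplying by $\adj A$ gives $v=v'\adj A$. So the image of every such homomorphism lies in $J\cO$.

Let $\tilde\cO$ be the normalization and $\mathfrak c$ the conductor. Since $\tilde\cO$ is a product of discrete valuation rings, $\bar I\tilde\cO=\tau\tilde\cO$ for some nonzerodivisor $\tau$. For $\gamma\in\mathfrak c$, multiplication by $\gamma/\tau$ maps $\bar I$ into $\mathfrak c\subset\cO$. The images of these maps generate
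\[
\tau^{-1}\mathfrak c\bar I=\tau^{-1}\mathfrak c\,\tilde\cO\bar I=\mathfrak c .
\]
Hence $\mathfrak c\subset J\cO$.
\end{proof}

\section{Euler obstruction}

We first treat the Severi varieties.

\begin{proposition}\label{prop-severi}
For every $C\in|L|$, reduced or not,
\[
\sum_{n=0}^k\chi(C^{[n]})\,q^n\equiv(1-q)^{2g-2}\sum_{j=0}^k\Eu_{V_j}(C)\,u^j\pmod{q^{k+1}} .
\]
\end{proposition}

\begin{proof}
Fix $1\le n\le k$ and write $\rho_{n*}1=\sum a_T\Eu_T$. We claim that only $V_0,\dots,V_n$ occur.

Let $T$ occur, with codimension $c\ge1$, and let $C\in T$ be general. The projectivized conormal space of $T$ at $C$ is a linear space $\Lambda\cong\PP^{c-1}$ in $\PP^N$. By Theorem~\ref{thm-push} and \eqref{eq-crit},
\begin{equation}\label{eq-cover}
\Lambda\subset\bigcup_{Z\in C^{[n]}}\spn{Y(Z,C)}\subset\Sec_nS .
\end{equation}
The variety $\Sec_nS$ is irreducible of dimension $3n-1$ and is not linear. Hence $c\le3n-1$. So Proposition~\ref{prop-kst} applies: $C$ is reduced and $\delta(C)\le c$.

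Lemma~\ref{lem-conductor} and \eqref{eq-cover} now give $\Lambda\subset\spn{Y_C}$, so that $c\le\delta(C)$. Therefore $\delta(C)=c$. It follows that $C$ is $c$-nodal and that $Y_C$ is its set of nodes. By \eqref{eq-cover} again, $\Lambda$ is covered by finitely many spans of at most $n$ nodes. Thus $c\le n$, and $T=V_c$ by Proposition~\ref{prop-dual}. This proves the claim.

So $\chi(C^{[n]})=\sum_ja_{n,j}\Eu_{V_j}(C)$ for \emph{all} $C\in|L|$, with integers $a_{n,j}$ independent of $C$. To find them, let $C$ be $m$-nodal. Its smooth locus has Euler characteristic $2-2g$. The Hilbert scheme of length $i\ge1$ supported at a node has Euler characteristic $i$, and $\sum_{i\ge1}iq^i=u$. Hence, as in \cite[\S3]{KST11},
\[
\sum_n\chi(C^{[n]})\,q^n=(1-q)^{2g-2}(1+u)^m=(1-q)^{2g-2}\sum_j\binom mju^j .
\]
By Proposition~\ref{prop-dual}, such curves exist for $m=0,\dots,k$ and satisfy $\Eu_{V_j}(C)=\binom mj$. The matrix $\big(\binom mj\big)$ is invertible, so
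\begin{equation}\label{eq-anj}
a_{n,j}=[q^n]\,(1-q)^{2g-2}u^j .
\end{equation}
This is the assertion.
\end{proof}

We now pass to the secant varieties.

\begin{theorem}\label{thm-main}
For every $\varphi\in\PP^N$,
\[
\sum_{j=1}^k\Eu_{\Sec_jS}(\varphi)\,u^j\equiv(1-q)^{2-2g}\sum_{n=1}^k\chi\big(\{Z\in S^{[n]}:\varphi\in\spn Z\}\big)\,q^n\pmod{q^{k+1}}.
\]
\end{theorem}

\begin{proof}
With $a_{n,j}$ as in \eqref{eq-anj}, we must show that
\[
\alpha_n=\pi_{n*}1-\sum_{j=1}^na_{n,j}\Eu_{\Sec_jS}
\]
vanishes for $1\le n\le k$. We compute its Radon transform.

The hyperplane defined by $C\in|L|$ meets $\spn Z$ in a $\PP^{n-1}$ if $Z\subset C$, and in a $\PP^{n-2}$ otherwise. Hence
\[
R(\pi_{n*}1)(C)=(n-1)\chi(S^{[n]})+\chi(C^{[n]}).
\]
For $X=\Sec_jS$ we have $X^*=V_j$, and the exponent in Theorem~\ref{thm-radon} is $(3j-1)+(N-j)+(N-1)$, which is even. So $R(\Eu_{\Sec_jS})-\Eu_{V_j}$ is constant.

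Proposition~\ref{prop-severi} now shows that $R\alpha_n$ is constant. Therefore $\alpha_n$ is constant. It vanishes outside $\Sec_nS\ne\PP^N$, so it is zero.
\end{proof}

By Lemma~\ref{lem-basic}, the right side counts the subschemes containing $Z_\varphi$. When $Z_\varphi$ is curvilinear, this count is an infinite product.

\begin{corollary}\label{cor-eu}
Suppose that $Z_\varphi$ is curvilinear, with components of lengths $a_1,\dots,a_s$. Then
\[
\sum_{j=1}^k\Eu_{\Sec_jS}(\varphi)\,u^j\equiv
\frac{(1-q)^{2-2g}}{\prod_{n\ge1}(1-q^n)^{\chi(S)}}\ \prod_{i=1}^s\Big(1-\prod_{n\ge a_i}(1-q^n)\Big)\pmod{q^{k+1}}.
\]
\end{corollary}

\begin{proof}
Put $E=\prod_{n\ge1}(1-q^n)$. Split a subscheme $Z\supset Z_\varphi$ into its parts at the $s$ points of $Z_\varphi$ and its part elsewhere. The latter contributes $E^{s-\chi(S)}$, by G\"ottsche's formula \cite{Got90}.

At the $i$-th point, choose coordinates in which $Z_\varphi$ has ideal $(x^{a_i},y)$. The coordinate torus acts on the punctual subschemes containing it. The fixed points correspond to the partitions with largest part at least $a_i$. So this point contributes
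\[
E^{-1}-\prod_{n<a_i}(1-q^n)^{-1}=E^{-1}\Big(1-\prod_{n\ge a_i}(1-q^n)\Big).
\]
Multiply the contributions.
\end{proof}

\begin{example}
For $\varphi\in S$ the corollary gives $\Eu_{\Sec_2S}(\varphi)=\chi(S)+2g-3$. In particular, the Euler obstructions depend on the embedding. \hfill$\Box$
\end{example}

\section{Mather class}

Since $du=(1+q)(1-q)^{-3}dq$, the residue formula gives, for any power series $F$,
\begin{equation}\label{eq-lagrange}
[u^k]\,(1-q)^{2-2g}F=[q^k]\,(1+q)(1-q)^{2k+1-2g}F .
\end{equation}
We put $b_{k,n}=[q^{k-n}]\,(1+q)(1-q)^{2k+1-2g}$.

\begin{theorem}\label{thm-mather}
We have $\Eu_{\Sec_kS}=\sum_{n=1}^kb_{k,n}\,\pi_{n*}1$, and
\[
\cma(\Sec_kS)=\sum_{n=1}^kb_{k,n}\,\pi_{n*}\big(c(TB_n)\cap[B_n]\big)\quad\in A_*(\Sec_kS).
\]
Here $c(TB_n)=c(TS^{[n]})\,c\big((L^{[n]})^\vee\otimes\cO(1)\big)$.
\end{theorem}

\begin{proof}
The first formula follows from Theorem~\ref{thm-main} and \eqref{eq-lagrange}. The second follows by applying $c_*$. The last comes from the relative Euler sequence.
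\end{proof}

\chapter{Polar degrees and Euclidean distance}\label{ch3}

By Proposition~\ref{prop-dual}, $d_a(\Sec_kS)$ vanishes unless $k-1\le a\le3k-1$. We collect these numbers in the polynomial
\[
P_k(t)=\sum_{i=0}^{2k}d_{k-1+i}(\Sec_kS)\,t^i,\qquad P_0=1 .
\]
Its constant term is $\deg V_k$ and its leading coefficient is $\deg\Sec_kS$. Moreover $P_k(1)=\ged(\Sec_kS)$. Read in the opposite order, its coefficients are the polar degrees of $V_k$.

\section{The generating function}

Let $\lambda_1,\dots,\lambda_n$ be the Chern roots of $L^{[n]}$, and define
\[
D_n(w)=\int_{S^{[n]}}c(TS^{[n]})\prod_{i=1}^n\frac{w+(1-w)\lambda_i}{1+(1-w)\lambda_i},
\qquad D(q,w)=\sum_{n\ge0}D_n(w)\,q^n .
\]
Each $D_n$ is a polynomial of degree at most $3n$. The definition makes sense for every pair $(S,L)$.

\begin{theorem}\label{thm-polar}
We have
\[
\sum_{j=0}^kP_j(-w)\,(uw)^j\equiv(1-q)^{2-2g}D(q,w)\pmod{q^{k+1}} .
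\]
In particular, $w^kP_k(-w)=\sum_{n=0}^kb_{k,n}D_n(w)$.
\end{theorem}

\begin{proof}
We apply $c_*$ to Proposition~\ref{prop-severi}. Put $w=H/(1+H)$. Since $\mathcal C^{[n]}$ is the zero scheme of a transverse section of $L^{[n]}\boxtimes\cO(1)$,
\[
c_*(\rho_{n*}1)=(1+H)^{N+1}\int_{S^{[n]}}c(TS^{[n]})\prod_{i=1}^n\frac{\lambda_i+H}{1+\lambda_i+H}=(1+H)^{N+1}D_n(w).
\]
On the other hand, Lemma~\ref{lem-piene} gives
\[
c_*(\Eu_{V_j})=(1+H)^{N+1}w^jP_j(-w).
\]
This proves the congruence with coefficients in $A_*|L|=\mathbb Z[w]/(w^{N+1})$. All the polynomials involved have degree at most $3k\le N$, so it holds with coefficients in $\mathbb Z[w]$. The last assertion follows from \eqref{eq-lagrange}.
\end{proof}

For any pair $(S,L)$, define $G(z,t)\in\Q(t)[[z]]$ by
\begin{equation}\label{eq-G}
G(uw,-w)=(1-q)^{2-2g}D(q,w).
\end{equation}

\begin{theorem}\label{thm-universal}
There are series $A_1,\dots,A_4\in\Q[t][[z]]$, independent of $(S,L)$, such that
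\[
G(z,t)=A_1^{L^2}A_2^{LK}A_3^{K^2}A_4^{c_2(S)},
\]
and $P_k(t)=[z^k]\,G$ whenever $(\mathrm H_k)$ holds. Moreover:
\begin{enumerate}
\item[(a)] $G(z,0)$ is G\"ottsche's generating series of the node polynomials;
\item[(b)] $\lim_{t\to\infty}G(z/t^2,t)$ is Lehn's series $\sum_kz^k\int_{S^{[k]}}s_{2k}(L^{[k]})$;
\item[(c)] $G(u,-1)=(1-q)^{2-2g}\prod_{n\ge1}(1-q^n)^{-\chi(S)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem~4.2]{EGL01}, the generating series of the integrals of multiplicative classes of $TS^{[n]}$ and $L^{[n]}$ has a logarithm that is a universal linear form in $L^2$, $LK$, $K^2$ and $c_2(S)$. We apply this to $D$, over the field $\Q(w)$. Since $2g-2=L^2+LK$, we obtain the product formula with $A_i\in\Q(t)[[z]]$. The equality $P_k=[z^k]G$ is Theorem~\ref{thm-polar}.

If $(\mathrm H_k)$ holds, then $[z^k]\log G$ is a polynomial in $t$ of degree at most $2k$, because $\deg P_j\le2j$. The Chern numbers of the pairs satisfying $(\mathrm H_k)$ span $\Q^4$, as one sees from $\PP^2$ and $\PP^1\times\PP^1$. Hence each $[z^k]\log A_i$ is also a polynomial of degree at most $2k$.

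Under $(\mathrm H_k)$, the coefficients of $z^j$ in (a) and (b), for $j\le k$, are $\deg V_j$ and $\deg\Sec_jS$. The latter equals $\int s_{2j}(L^{[j]})$ because $\pi_j$ is birational. All these series have logarithms linear in the Chern numbers, so (a) and (b) hold for every pair. Finally $D_n(1)=\chi(S^{[n]})$, and (c) is G\"ottsche's formula.
\end{proof}

\section{Surfaces with numerically trivial canonical class}

Let $\Phi,\Delta\in\Q[x][[p]]$ be the series $(*)$ of the Introduction, and let $\Phi'=p\,\partial\Phi/\partial p$. For $x=q-2+q^{-1}$ they become
\[
\Phi=\sum_{n,d\ge1}n\,\frac{q^d-2+q^{-d}}{q-2+q^{-1}}\,p^{nd},\qquad
\Delta=p\prod_{n\ge1}(1-p^n)^{20}(1-qp^n)^2(1-q^{-1}p^n)^2 .
\]

G\"ottsche and Shende, building on \cite{KY00,MPT10}, computed $D$ when $K$ is numerically trivial. With $x=q-2+q^{-1}$, their result is
\begin{equation}\label{eq-GS}
q^{1-g}D(q,w)=\Big(\frac wp\Big)^{\chi(L)}x^{-\chi(\cO_S)}\Big(\frac{p^2}{\Delta\,\Phi'}\Big)^{\chi(\cO_S)/2}
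\qquad\text{for}\quad w=\frac{x\Phi}{1+x\Phi}.
\end{equation}
This is the case $y=1$ of the product formula in \cite[\S2]{GS15}. Their variables $t,q$ are our $q,p$. By \cite[\S1]{GS15}, their series $\mathbb X$, $\mathbb A$ and $\mathbb K$ specialize to $w$, $x\Phi'$ and $1/(x\Delta)$.

\begin{theorem}\label{thm-k3}
Suppose that $K$ is numerically trivial. Then
\[
G(z,t)=\Big(\frac zp\Big)^{\chi(L)}\Big(\frac{p^2}{\Delta\,\Phi'}\Big)^{\chi(\cO_S)/2},
\qquad\text{where}\quad z=\frac{\Phi}{1+x\Phi},\quad t=-xz .
\]
Explicitly, under $(\mathrm H_k)$, for $0\le i\le2k$ and $r=N-k-i$,
\[
d_{k-1+i}(\Sec_kS)=(-1)^i\,[x^ip^{g-1}]\ \frac{\Phi^r\,(\Phi')^{1-\chi(\cO_S)/2}}{(1+x\Phi)^{r+2}\,\Delta^{\chi(\cO_S)/2}} .
\]
\end{theorem}

\begin{proof}
We have $x=1/u$, so that $(1-q)^{2-2g}=x^{1-g}q^{1-g}$. Also $\chi(L)=g-1+\chi(\cO_S)$. Multiplying \eqref{eq-GS} by $x^{1-g}$ and using \eqref{eq-G}, we get the first formula, with $z=uw=w/x$ and $t=-w$.

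The substitution sends $z^kt^i$ to $(-x)^iz^{k+i}$. So the polar degree is $(-1)^i$ times the coefficient of $x^i$ in the residue of $G\,z^{-k-i-1}dz$. We compute this residue in the variable $p$, using
\[
dz=\frac{\Phi'}{(1+x\Phi)^2}\,\frac{dp}p,\qquad\chi(L)=N+1 .
\]
The result is the second formula.
\end{proof}

For $i=0$ this is the G\"ottsche--Yau--Zaslow formula for these surfaces. For $i=2k$ it computes Lehn's numbers. The sum over $i$ is $\ged(\Sec_kS)$.

\section{Some formulas}

\begin{example}
For $k=1$, Theorem~\ref{thm-polar} gives the classical class, rank and degree of $S$:
\[
P_1=(3+3t+t^2)L^2+(2+t)LK+c_2(S).
\]

For $k=2$ there is a direct computation, which tests the results above. Let $B$ be the blow-up of $S\times S$ along the diagonal, with exceptional class $e$. Primes and double primes denote pullbacks from the two factors. On $B$, the bundle $L^{[2]}$ has Chern roots $L'$ and $L''-e$. The bundle $\mathcal E$ with fibres $H^0(L\otimes\cO_S/I_Z^2)$ has total Chern class
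\[
\alpha(\alpha^2+\alpha K'+c_2')\cdot\beta\big(\beta^2+\beta(K''+e)+c_2''-e^2\big),\qquad\alpha=1+L',\quad\beta=1+L''-2e .
\]
By Terracini's lemma, $2P_2=\int_Bc(\mathcal E)\,(1-tL')^{-1}(1-t(L''-e))^{-1}$. This gives
\begin{align*}
2P_2=P_1^2&-(42+106t+111t^2+54t^3+10t^4)\,L^2-(39+90t+83t^2+34t^3+5t^4)\,LK\\
&-(6+17t+17t^2+7t^3+t^4)\,K^2-(7+5t-5t^2-5t^3-t^4)\,c_2(S).
\end{align*}
Expanding Theorem~\ref{thm-k3} to order $z^2$ produces the same coefficients of $L^2$ and $c_2(S)$. At $t=-1$ the formula agrees with Theorem~\ref{thm-universal}(c).

For the Veronese surface of degree $\ell\ge5$ we obtain
\[
\ged(\Sec_2\nu_\ell(\PP^2))=\tfrac12\big((7\ell^2-9\ell+3)^2-323\ell^2+753\ell-435\big).
\]
\hfill$\Box$
\end{example}

\chapter{Multiplicities of Severi varieties}\label{ch4}

Suppose that $C$ is integral and that $|L|$ deforms its singularities versally. In this situation \cite[Theorem~A]{She12} asserts the formula of Proposition~\ref{prop-severi} with $\mult_CV_j$ in place of $\Eu_{V_j}(C)$. Every reduced plane curve singularity occurs as the only singularity of such a curve, in $\PP^2$ and of large degree. We compare the two invariants for $j=2$, assuming $(\mathrm H_2)$.

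\section{A criterion for equality}

\begin{theorem}\label{thm-mult}
Let $C\in V_2$ have exactly one singular point $p$, of multiplicity $m$ and Milnor number $\mu$. Then $\mult_CV_2\ge\Eu_{V_2}(C)=\binom{\mu-1}2$, with equality if and only if $m\le3$.
\end{theorem}

\begin{proof}
We have $\chi(C\setminus\{p\})=1-2g+\mu$. The subschemes of $C$ of lengths $1$ and $2$ supported at $p$ form a point and a $\PP^1$. Thus, modulo $q^3$,
\[
(1-q)^{2-2g}\sum_n\chi(C^{[n]})q^n\equiv(1-q)^{1-\mu}(1+q+2q^2)\equiv1+\mu u+\binom{\mu-1}2u^2 .
\]
Proposition~\ref{prop-severi} gives the value of $\Eu_{V_2}(C)$.

Next we find the fibre $F$ over $C$ of the conormal variety of $V_2$. For every $Z\in S^{[2]}$ the ideal $I_Z^2$ has colength $6$. So the triples $(Z,\varphi,[f])$ with $\varphi\in\spn Z$ and $f\in H^0(L\otimes I_Z^2)$ form an irreducible projective variety. By Terracini's lemma it maps onto the conormal variety. Hence $F$ is the union of the lines $\spn Z$ such that the equation $f$ of $C$ lies in $I_Z^2$.

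Such a $Z$ is supported at $p$. In suitable coordinates $I_Z=(y,x^2)$ and $I_Z^2=(y^2,x^2y,x^4)$. If $m\ge4$, every direction occurs and $F$ is a plane. If $m\le3$, then $y$ must divide the initial form of $f$, so $F$ is a finite union of lines.

By \cite[Corollaire~5.1.2]{LT81}, we have $\Eu_{V_2}(C)=\sum_{i\ge0}(-1)^im_i$. Here $m_i$ is the multiplicity at $C$ of a general polar variety of codimension $i$ in $V_2$, and $m_0=\mult_CV_2$. As $V_2$ has codimension $2$, this polar variety is the image of the section of the conormal variety by $i+1$ general linear conditions on the covector. It passes through $C$ exactly when $\dim F\ge i+1$. Therefore $m_i=0$ for $i\ge2$, and $m_1>0$ if and only if $m\ge4$.
\end{proof}

So \cite[Theorem~A]{She12} fails for every singularity of multiplicity at least $4$.

\section{Examples}

The multiplicity can also be computed without Hilbert schemes, by the classical study of a plane section of the discriminant (cf.\ \cite{Tei77}). Keep the notation of Theorem~\ref{thm-mult}, and suppose that $|L|$ deforms the singularity versally.

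Write a general plane through $C$ as $\{f-ag_1-bg_2\}$, with $g_1(p)\ne0$ and $g_2(p)=0$. Put $F=f/g_1$ and $x=g_2/g_1$, and choose a second local coordinate $y$ at $p$. Let $\Gamma$ be the germ $\{F_y=0\}$, and let $\Gamma'$ be its image under $(a,b)=(F-xF_x,\,F_x)$.

\begin{lemma}\label{lem-plucker}
$\mult_CV_2=\delta(\Gamma')-\delta(\Gamma)-\big(\mu+\mu(\Gamma)-1\big)$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ parametrizes the singular points of the members of the plane, and $\Gamma'$ is the section of $V_1$ by the plane. As the plane is general, both curves are reduced and $\Gamma\to\Gamma'$ is birational.

Move the plane to a general nearby position. Then $\Gamma$ becomes smooth. The curve $\Gamma'$ acquires a node for each of the $\mult_CV_2$ binodal members, an ordinary cusp for each cuspidal member, and no other singularity. The length of $\cO_\Gamma/\cO_{\Gamma'}$ is constant in this deformation, because $\cO_{\Gamma'}\to\cO_\Gamma$ is injective on the central fibre. So the total number of nodes and cusps is $\delta(\Gamma')-\delta(\Gamma)$.

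The cusps correspond to the points of $\Gamma$ where the Hessian of $F$ vanishes. The Hessian is the Jacobian of $(F_x,F_y)$. By Teissier's lemma, its intersection number with $\Gamma$ is $\mu(\Gamma)+\mu-1$.
\end{proof}

\begin{example}
Let $p$ be a general ordinary quadruple point, so that $\mu=9$. Then $\Gamma$ is an ordinary triple point, with $\delta(\Gamma)=3$ and $\mu(\Gamma)=4$.

On the three branches of $\Gamma$ we have $F=c_ix^4+\cdots$. The $c_i$ are the critical values of a general quartic polynomial, so they are distinct and nonzero. Thus $\Gamma'$ has the three branches $(a,b)=(-3c_ix^4+\cdots,\,4c_ix^3+\cdots)$. Each has $\delta=3$, and any two meet with multiplicity $12$. Hence $\delta(\Gamma')=45$ and
\[
\mult_CV_2=45-3-12=30,\qquad\text{while}\qquad\Eu_{V_2}(C)=28 .
\]
\hfill$\Box$
\end{example}

The Euler obstructions depend only on the topological type of the singularity, by Proposition~\ref{prop-severi} and Maulik's theorem \cite{Mau16}. The multiplicities do not.

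\begin{example}
Consider the singularities $y^4+X^9+\varepsilon X^7y=0$. They all have the same topological type, with $\mu=24$ and $\Eu_{V_2}(C)=253$. Put $e=8$ if $\varepsilon=0$, and $e=7$ otherwise.

In the coordinates $(x,y)$ of a general plane, $X$ has nonzero linear terms in both $x$ and $y$. So the Newton polygon of $F_y$ is the segment joining $y^3$ to $x^e$. Thus $\Gamma$ is a branch $x=s^3$, $y=cs^e+\cdots$ with $c\neq0$, and $\mu(\Gamma)=2\delta(\Gamma)=2(e-1)$. On this branch
\[
F=F(s^3,0)+c's^{4e}+\cdots,\qquad c'\ne0,
\]
where $F(s^3,0)$ has order $27$.

The curve $\Gamma'$ is dual to the branch $(x,F)$. So it has Puiseux characteristic $(24;27,4e)$; see \cite[\S7.4]{Wal04}. Therefore $2\delta(\Gamma')=21\cdot26+2(4e-1)$, and Lemma~\ref{lem-plucker} gives
\[
\mult_CV_2=(272+4e)-(e-1)-(21+2e)=252+e .
\]
This is $260$ for $\varepsilon=0$ and $259$ for $\varepsilon\ne0$. \hfill$\Box$
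\end{example}

\end{document}
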